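\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amssymb,amsmath,hyperref}

\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\secat}{secat}
\DeclareMathOperator{\zcl}{zcl}
\DeclareMathOperator{\cupl}{cup}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\N}{N}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\title{The higher topological complexity of polyhedral products with general factors, and of graph products of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
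Gonz\'alez, Guti\'errez and Yuzvinsky computed the higher topological complexity of polyhedral products of spheres. We extend their result to a formula that mixes the category and the higher topological complexity of the factors. The formula is an upper bound for a class of factors containing all aspherical complexes, all H-spaces, and all complexes whose category attains the dimension-connectivity bound. It is exact when the invariants of these factors are detected by cohomology over a common field. For closed aspherical manifolds no cohomological hypothesis is needed: the formula holds for all polyhedral products if and only if it holds for the Cartesian product.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix an integer $s\geq2$. A \emph{multipath} in a space $X$ is an $s$-tuple of paths, called its \emph{legs}, with a common initial point. Recording the end points of the legs gives a fibration $e_s^X$ over $X^s$. The $s$-th topological complexity of $X$ is $\TC_s(X)=\secat(e^X_s)$, see~\cite{Ru}. Here $\secat(p)$ is the least $t$ such that the base of $p$ is covered by $t+1$ open sets over which $p$ has sections. Likewise $\cat(X)=\secat(\varepsilon_X)$, where $\varepsilon_X$ is the based path fibration.

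A \emph{motion planner} is a numbered open cover $U_0,\ldots,U_t$ of $X^s$ by possibly empty \emph{local domains}, together with a section of $e^X_s$, or \emph{local rule}, over each of them. The \emph{height} of a point $x$ in a numbered cover is $h(x)=\min\{a\mid x\in U_a\}$. For a field $\F$, we write $\cupl(X;\F)$ for the cup-length of $\widetilde H^*(X;\F)$, and $\zcl_s(X;\F)$ for the cup-length of the ideal of zero-divisors, the kernel of the map $H^*(X^s;\F)\to H^*(X;\F)$ induced by the diagonal. These are lower bounds for $\cat(X)$ and $\TC_s(X)$, respectively.

Throughout, $X$ and $X_1,\ldots,X_n$ are connected countable CW complexes of finite category, each based at a vertex $*$. A simplicial complex $\K$ on $[n]=\{1,\ldots,n\}$, with the empty simplex included, determines the polyhedral product
$$Z(\K)=\bigcup_{\sigma\in\K}X^\sigma,\qquad X^\sigma=\Big\{x\in\prod_{i=1}^nX_i\;\Big|\;x_i=*\text{ for }i\notin\sigma\Big\}.$$
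When every $X_i$ is a sphere, Gonz\'alez, Guti\'errez and Yuzvinsky proved that $\TC_s(Z(\K))=\zcl_s(Z(\K);\mathbb{Q})$ and expressed this number in terms of $\K$ \cite[Theorems~1.3 and~4.1]{GGY}. Our extension uses the following two notions.

\begin{definition}
Let $c=(c_i)$ and $t=(t_i)$ be $n$-tuples of nonnegative integers. For $\sigma_1,\ldots,\sigma_s\in\K$ put $\rho=\sigma_1\cap\cdots\cap\sigma_s$ and $m_i=|\{j\mid i\in\sigma_j\}|$. The \emph{norm} of $(\sigma_1,\ldots,\sigma_s)$ is
\begin{equation}\label{norm}
\sum_{i\in\rho}t_i+\sum_{i\notin\rho}m_ic_i,
\end{equation}
and $\N^s(\K;c,t)$ is the largest such norm. We write $\N^s(\K)$ when $c_i=\cat(X_i)$ and $t_i=\TC_s(X_i)$.
\end{definition}

\begin{definition}
For $x\in X^s$ let $|x|$ be the number of coordinates other than $*$. A local rule is \emph{coherent} if its $j$-th and $l$-th legs at $x$ coincide whenever $x_j=x_l=*$. A motion planner with domains $U_0,\ldots,U_t$ has \emph{type $(c,t)$} if its rules are coherent and $h(x)\leq c|x|$ whenever $|x|<s$. We call $X$ \emph{$s$-adapted} if it has a motion planner of type $(c,t)$ with $c=\cat(X)$ and $t=\max\{\TC_s(X),(s-1)c\}$.
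\end{definition}

\begin{theorem}\label{main}
Let $X_1,\ldots,X_n$ be $s$-adapted, and let $\K$ be arbitrary.
\begin{itemize}
\item[(a)] $\TC_s(Z(\K))\leq\N^s(\K)$.
\item[(b)] Suppose that the $X_i$ have finite type and that there is a field $\F$ with $\cat(X_i)=\cupl(X_i;\F)$ and $\TC_s(X_i)=\zcl_s(X_i;\F)$ for all $i$. Then
$$\TC_s(Z(\K))=\zcl_s(Z(\K);\F)=\N^s(\K).$$
\end{itemize}
\end{theorem}

The equality $\TC_s(Z(\K))=\N^s(\K)$ persists if cup-lengths are replaced by weights of classes with local coefficients (Proposition~\ref{weights}). The next result supplies adapted spaces. In it, $\cd(X)\leq\dim(X)$ is the top degree in which $X$ has nonzero cohomology with some local coefficients.

\begin{theorem}\label{list}
An $(r-1)$-connected complex $X$, with $r\geq1$, is $s$-adapted in each of the following cases:
\begin{itemize}
\item[(i)] $\cd(X)\leq r\cat(X)$;
\item[(ii)] $(s-1)\cd(X)+2\leq r(\TC_s(X)+1)$;
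\item[(iii)] $X$ is an H-space;
\item[(iv)] $\TC_s(X)=s\cat(X)$.
\end{itemize}
\end{theorem}

Case (i) contains spheres, so Theorem~\ref{main} contains the theorem of~\cite{GGY}. It also contains projective spaces, lens spaces, closed simply connected symplectic manifolds and Euclidean configuration spaces. It contains all aspherical complexes as well, since for these $\cat=\cd$ (see~\cite[Theorem~1]{DS}). Different factors may fall under different cases. The same construction gives an estimate that needs no adaptedness.

\begin{corollary}\label{nohyp}
Let $X_i$ be finite dimensional and $(r_i-1)$-connected, with $r_i\geq1$. Then $\TC_s(Z(\K))\leq\N^s(\K;c,t)$, where $c_i=\lceil\dim(X_i)/r_i\rceil$ and $t_i=\TC_s(X_i)$.
\end{corollary}

If $\K$ is the clique complex of a graph and $X_i=K(G_i,1)$, then $Z(\K)$ is a classifying space for the graph product of the $G_i$, see~\cite{Da}. So Theorem~\ref{main}(a) applies to every graph product of countable groups of finite cohomological dimension. Equality for the complete graph requires $\TC_s$ to be additive on the direct product. For closed aspherical manifolds, and somewhat more generally, this is the only requirement.

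\begin{theorem}\label{aspherical}
Let each $X_i$ be a finite aspherical complex of dimension $d_i\geq1$ whose fundamental group contains that of a closed aspherical smooth $d_i$-manifold. Then $\TC_s(Z(\K))=\N^s(\K)$ for every $\K$ if and only if
\begin{equation}\label{additive}
\TC_s(X_1\times\cdots\times X_n)=\TC_s(X_1)+\cdots+\TC_s(X_n).
\end{equation}
\end{theorem}

Apart from spheres, the earlier results closest to ours concern three kinds of factors. Factors of maximal complexity, as in (iv), were treated in~\cite[Theorem~5.3]{GGY} and, under additivity hypotheses, by Aguilar-Guzm\'an, Gonz\'alez and Oprea~\cite[Theorem~1.6]{AGO}. Both results follow work of F\'elix and Tanr\'e on the category~\cite{FT}. For real projective spaces and $s=2$, the mixed expression~(\ref{norm}) and the upper bound are due to~\cite[Theorem~1.7]{AGO}, whose authors note that their proof does not seem to be useful for larger $s$. Aguilar-Guzm\'an and Gonz\'alez~\cite{AG} settled the case $s=2$ for locally compact connected CW topological groups on which $\cat$ is additive. Examples~\ref{projective} and~\ref{hspaces} extend these last two results to all $s$. For $s=2$ and $\K$ a pair of points, Theorem~\ref{main}(a) is the wedge inequality proposed by Farber~\cite{Fa}. Dranishnikov and Sadykov~\cite{DS} proved a sharper form of it under a dimension hypothesis, and we use their idea of pasting sections of a fiberwise join in Subsection~\ref{dimcase}.

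Section~\ref{other} examines the hypotheses. The common field in Theorem~\ref{main}(b) cannot be dispensed with, even if $\cat$ and $\TC_2$ are additive on all Cartesian products of the factors. For $s=2$, adaptedness is necessary for Theorem~\ref{main}(a) in a metastable range. We do not claim the inequality in (a) for arbitrary factors, and we do not decide whether the cohomological hypothesis in (b) already implies adaptedness.

\section{Adapted motion planners}

We first record the usual product construction for open covers, keeping track of heights.

\begin{lemma}\label{covers}
Let $\{U^1_a\}_a,\ldots,\{U^k_a\}_a$ be finite numbered open covers of a CW complex, with heights $h_1,\ldots,h_k$. There is a finite numbered open cover with height at most $h_1+\cdots+h_k$, each member of which is a disjoint union of open subsets of intersections $U^1_{a_1}\cap\cdots\cap U^k_{a_k}$.
\end{lemma}
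\begin{proof}
For $a=(a_1,\ldots,a_k)$ let $S_a$ be the set where $h_i=a_i$ for all $i$. If $a\neq a'$ have the same sum, then $a_i>a'_i$ for some $i$, and the closed set $\{h_i\geq a_i\}$ contains $S_a$ and misses $S_{a'}$. So the sets $S_a$ with a given sum $\ell$ are pairwise separated. CW complexes are hereditarily normal, so these sets have pairwise disjoint open neighborhoods, which we take inside the corresponding $\bigcap_iU^i_{a_i}$. Their union is the $\ell$-th member of the new cover.
\end{proof}

In particular $\secat(p\times q)\leq\secat(p)+\secat(q)$, which we call the product inequality.

\begin{example}\label{standard}
Let $c\geq\cat(X)$. By~\cite[Lemma~1.25]{CLOT} there is an open cover $V_0,\ldots,V_c$ of $X$, with $*$ in every $V_a$, and there are paths $\gamma_a(y)$ from $*$ to $y$ that depend continuously on $y\in V_a$ and are constant for $y=*$. The multipaths $(\gamma_{a_1}(x_1),\ldots,\gamma_{a_s}(x_s))$ form a coherent rule on $V_{a_1}\times\cdots\times V_{a_s}$. Lemma~\ref{covers} assembles these rules into a motion planner with $h(x)\leq c|x|$ for all $x$. We call it the \emph{standard} planner. It has type $(c,sc)$, which proves Theorem~\ref{list}(iv).
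\end{example}

\subsection{Proof of Theorem~\ref{main}: the upper bound}

A product of local rules for the factors may leave $Z(\K)$. We prevent this by keeping still every leg that ends at the base point.

\begin{lemma}\label{anchor}
If $X$ has a motion planner of type $(c,t)$, then it has one of the same type in which the $j$-th leg at $x$ is constant whenever $x_j=*$.
\end{lemma}
\begin{proof}
Choose $\kappa\colon X\to X$ that is homotopic to the identity relative to $*$ and sends an open neighborhood $O$ of $*$ to $*$. Choose $\lambda\colon X\to[0,1]$ with $\lambda(*)=1$ and $\lambda=0$ outside $O$. Put $\kappa x=(\kappa x_1,\ldots,\kappa x_s)$, and replace each local domain $U$ by $U'=\{x\mid\kappa x\in U\}$. Since $|\kappa x|\leq|x|$, the height condition is preserved.

For $x\in U'$ let $(f_1,\ldots,f_s)$ be the value at $\kappa x$ of the rule on $U$. Put $\lambda_j=\lambda(x_j)$ and $\mu=\max_j\lambda_j$. By coherence, all $f_j$ with $\lambda_j>0$ coincide. Hence $g=f_k|_{[0,\mu]}$ is the same for all $k$ with $\lambda_k=\mu$, and $g(\lambda_j)=f_j(\lambda_j)$ for every $j$. The new $j$-th leg consists of three paths, each traversed in a third of the time:
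\begin{itemize}
\item $g$, from parameter $\mu$ back to parameter $\lambda_j$;
\item $f_j$, from parameter $\lambda_j$ to parameter $1$;
\item the track of the homotopy from $\kappa x_j$ to $x_j$.
\end{itemize}
All legs start at $g(\mu)$. The rule is continuous on each of the relatively closed sets $\{\lambda_k=\mu\}$, hence on $U'$. If $x_j=*$, then $\lambda_j=\mu=1$ and the three paths are constant.
\end{proof}

\begin{proposition}\label{upper}
If each $X_i$ has a motion planner of type $(c_i,t'_i)$, where $t'_i=\max\{t_i,(s-1)c_i\}$, then $\TC_s(Z(\K))\leq\N^s(\K;c,t)$.
\end{proposition}
\begin{proof}
Take the planners as in Lemma~\ref{anchor}, with heights $h_i$. Write a point of $Z(\K)^s$ as an $n\times s$ matrix $b=(b_{ij})$. Its $i$-th row $b_i$ lies in $X_i^s$, and $\sigma_j=\{i\mid b_{ij}\neq*\}$ is a simplex of $\K$.

Applying a local rule to each row gives a multipath in $\prod_iX_i$. Along its $j$-th leg, the coordinates $i\notin\sigma_j$ stay at $*$. So this leg lies in $X^{\sigma_j}\subseteq Z(\K)$. By Lemma~\ref{covers} we obtain a motion planner for $Z(\K)$ with
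$$h(b)\leq\sum_ih_i(b_i)\leq\sum_{i\in\rho}t'_i+\sum_{i\notin\rho}m_ic_i\leq\N^s(\K;c,t'),$$
because $|b_i|=m_i$. Finally $\N^s(\K;c,t')\leq\N^s(\K;c,t)$. Indeed, delete from $\sigma_1$ those $i\in\rho$ with $t_i<(s-1)c_i$. The norm of the new tuple for $(c,t)$ is the norm of the old one for $(c,t')$.
\end{proof}

This proves Theorem~\ref{main}(a).

\subsection{The dimension-connectivity case}\label{dimcase}

Let $E_t\to X^s$ be the fiberwise join of $t+1$ copies of $e_s^X$, with Milnor's topology. It is a fibration. A section of it is the same as a partition of unity $\varphi_0,\ldots,\varphi_t$ together with a local rule on each set $\{\varphi_a>0\}$, see~\cite{Sch}. If $X$ is $(r-1)$-connected, its fiber is a join of $t+1$ spaces that are $(r-2)$-connected, and so is $(r(t+1)-2)$-connected~\cite{Mi}.

\begin{proposition}\label{obstruction}
Let $X$ be $(r-1)$-connected and not contractible. Put $d=\cd(X)$, let $c\geq\cat(X)$, and put $t=\max\{\TC_s(X),(s-1)c\}$. Then $X$ has a motion planner of type $(c,t)$ provided that
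\begin{itemize}
\item[(A)] $(s-1)d\leq r(t+1)-2$, or
\item[(B)] $(s-2)d\leq r(t+1)-2$ and $t=(s-1)c$.
\end{itemize}
One of these conditions holds if $d\leq rc$.
\end{proposition}
\begin{proof}
Note that $c,d\geq1$. Let $m=s-1$ in case (A) and $m=s-2$ in case (B). Put $L_j=\{x\in X^s\mid |x|\leq j\}$. With any local coefficients, $H^*(X,*)$ vanishes above degree $d$. By the Serre spectral sequence, the cohomology of the product of pairs $(X,*)^j$ vanishes above degree $jd$. The same then holds for $(L_j,L_{j-1})$. Hence the cohomology of $L_m$, with any local coefficients, vanishes above degree $md$.

The first $mc+1$ domains of the standard planner cover $L_m$, and $mc\leq t$. Choose a partition of unity on $L_m$ whose members are positive exactly on these domains. This gives a section $S_0$ of $E_t$ over $L_m$. Since $t\geq\TC_s(X)$, there is also a section $S_1$ over $X^s$. The fiber $F$ of $E_t$ is $md$-connected. If $m=0$, then $L_m$ is a point and $F$ is path connected. If $m>0$, then $F$ is simply connected and all obstruction groups $H^q(L_m;\pi_q(F))$ vanish. In both cases $S_1|_{L_m}$ is vertically homotopic to $S_0$. Therefore $S_0$ extends to a section over $X^s$.

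Over $L_m$, the resulting motion planner consists of the first $mc+1$ domains and rules of the standard one. So it satisfies the height condition on $L_m$. It is coherent, because coherence concerns only points of $L_{s-2}$. In case (B), the points with $|x|=s-1$ satisfy $h(x)\leq t=c|x|$ as well.

Now suppose $d\leq rc$. If $r\geq2$, then $(s-1)d\leq rt\leq r(t+1)-2$, which is (A). If $r=1$ and $t>(s-1)c$, then $(s-1)d\leq t-1$, which is again (A). If $r=1$ and $t=(s-1)c$, then $(s-2)d\leq t-c\leq t-1$, which gives (B).
\end{proof}

A contractible complex has a planner of type $(0,0)$. So Proposition~\ref{obstruction} proves cases (i) and (ii) of Theorem~\ref{list}. Together with Proposition~\ref{upper} and the bound $\cat(X)\leq\dim(X)/r$, it also proves Corollary~\ref{nohyp}.

\subsection{The H-space case}

Lupton and Scherer~\cite{LS} showed that an H-space has $\TC_s(X)=\cat(X^{s-1})$. The evident planner, obtained by dividing by the first coordinate, can have height $(s-1)\cat(X)$ at $(x_1,*,\ldots,*)$, which is too large. We correct this by counting repeated quotients only once, in the spirit of the count of antipodal orbits in~\cite{GGY}.

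\begin{proof}[Proof of Theorem~\ref{list}(iii)]
We may assume that $*$ is a strict unit. The shear map $(x,y)\mapsto(x,xy)$ is a based homotopy equivalence. So there are a based map $D\colon X^2\to X$ and paths $H(x,x')$ from $x\cdot D(x,x')$ to $x'$, continuous in $(x,x')$, with $H(*,*)$ constant.

Take $V_a$ and $\gamma_a$ as in Example~\ref{standard}, with $c=\cat(X)$. Choose closed sets $A_a\subseteq V_a$ that cover $X$, with $*\in A_0$. The function $\ell(y)=\min\{a\mid y\in A_a\}$ is lower semicontinuous. For $x\in X^s$ put $y_j=D(x_1,x_j)$ for $2\leq j\leq s$, and let
$$\Lambda(x)=\sum_{y\in\{y_2,\ldots,y_s\}}\ell(y),$$
where each distinct value is counted once. The $y_j$ take at most $|x|$ values other than $*$. If $x_1=*$, this holds because $D(*,*)=*$. If $x_1\neq*$, it holds because $x_2,\ldots,x_s$ take at most $|x|$ values. Thus
\begin{equation}\label{Lambda}
\Lambda(x)\leq c\min\{|x|,s-1\}.
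\end{equation}

For $a=(a_2,\ldots,a_s)$ let $O_a$ be the open set of those $x$ such that $y_j\in V_{a_j}$ for all $j$, and $y_j\neq y_l$ whenever $a_j\neq a_l$. Define a rule on $O_a$ as follows. The first leg is constant at $x_1$, and for $j\geq2$ the $j$-th leg is $x_1\cdot\gamma_{a_j}(y_j)$ followed by $H(x_1,x_j)$. If $x_j=x_l=*$ with $j,l\geq2$, then $y_j=y_l$ and $a_j=a_l$, so the two legs agree. If $x_1=x_j=*$, both legs are constant. So the rule is coherent.

Let $S_{k,a}\subseteq O_a$ be the set where $\Lambda=k$ and $\ell(y_j)=a_j$ for all $j$. We claim that for fixed $k$ these sets are pairwise separated. Suppose that $x\in S_{k,a}$ lies in the closure of $S_{k,a'}$. Choose $x'\in S_{k,a'}$ so close to $x$ that $\ell(y'_j)\geq\ell(y_j)$ for all $j$, and $y'_j\neq y'_l$ whenever $y_j\neq y_l$. Let $I$ contain one index for each distinct value among the $y'_j$. Then
$$k=\sum_{j\in I}a'_j\geq\sum_{j\in I}a_j\geq\Lambda(x)=k.$$
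So $a'_j=a_j$ for $j\in I$. Since $y'_j=y'_l$ implies $y_j=y_l$, we get $a'=a$, as claimed.

For each $k$ choose pairwise disjoint open neighborhoods of the $S_{k,a}$ inside the $O_a$, and let $U_k$ be their union. This gives a coherent motion planner with $h\leq\Lambda$. By~(\ref{Lambda}) it has type $(c,(s-1)c)$.
\end{proof}

\section{Zero-divisors and weights}

Fix $\sigma_1,\ldots,\sigma_s\in\K$, with $\rho$ and $m_i$ as in~(\ref{norm}). Reading matrices by rows identifies the subcomplex $C=X^{\sigma_1}\times\cdots\times X^{\sigma_s}$ of $Z(\K)^s$ with $\prod_iX_i^{m_i}$.

\begin{lemma}\label{lower}
For arbitrary factors,
$$\TC_s(Z(\K))\geq\secat\Big(\prod_{i\in\rho}e_s^{X_i}\times\prod_{i\notin\rho}(\varepsilon_{X_i})^{m_i}\Big).$$
\end{lemma}
\begin{proof}
Restrict a local rule to $C$ and project its multipaths to $X_i$. For $i\in\rho$ this lifts the $i$-th row through $e_s^{X_i}$. For $i\notin\rho$ fix $j(i)$ with $i\notin\sigma_{j(i)}$. The $j(i)$-th leg then ends at $*$, so its reverse followed by the $j$-th leg is a path from $*$ to $b_{ij}$.
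\end{proof}

Following Farber and Grant~\cite{FG}, say that a cohomology class $u$ on the base $B$ of a fibration $p$ has \emph{weight at least $k$} if $f^*u=0$ for every $f\colon Y\to B$ such that $Y$ is a union of $k$ open sets on which $f$ lifts through $p$. A nonzero class of weight at least $k$ forces $\secat(p)\geq k$. We say that $\secat(p)$ is \emph{detected over $\F$} if some nonzero class, with coefficients in a local system of $\F$-vector spaces, has weight at least $\secat(p)$. A product of $k$ classes in the kernel of $p^*$ has weight at least $k$. So the hypothesis of Theorem~\ref{main}(b) implies detection.

\begin{proposition}\label{weights}
If the $X_i$ have finite type, and all $\cat(X_i)$ and $\TC_s(X_i)$ are detected over one field $\F$, then $\TC_s(Z(\K))\geq\N^s(\K)$. Equality holds if the $X_i$ are also $s$-adapted.
\end{proposition}
\begin{proof}
If $u$ and $v$ have weights at least $k$ and $l$ for $p$ and $q$, then $u\times v$ has weight at least $k+l$ for $p\times q$. Indeed, given $k+l$ open sets with lifts, the pullback of $u$ vanishes on the union of the first $k$, and that of $v$ vanishes on the union of the others. For complexes of finite type and local systems of $\F$-vector spaces, the cellular cochain complex of a product is the tensor product of those of the factors. So cross products of nonzero classes are nonzero. The right-hand side in Lemma~\ref{lower} is therefore at least the norm~(\ref{norm}). The last assertion follows from Theorem~\ref{main}(a).
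\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
It remains to show that $\zcl_s(Z(\K);\F)$ is at least the norm of $(\sigma_1,\ldots,\sigma_s)$. For $i\in\rho$, pull back along the $i$-th row a nonzero product of $t_i$ zero-divisors of $X_i$. For $i\notin\rho$, choose a nonzero product $u_1\cdots u_{c_i}$ of reduced classes of $X_i$. Take the $m_ic_i$ zero-divisors $u_a(j)-u_a(j(i))$, for all $a$ and all $j$ with $i\in\sigma_j$. Here $u(j)$ is the pullback of $u$ along the $(i,j)$ entry. Since $u_a(j(i))$ vanishes on $C$, the product of all the chosen zero-divisors restricts on $C$, up to sign, to a cross product of nonzero classes.
\end{proof}

\begin{example}\label{projective}
For $X_i=\R P^{n_i}$ and every $s\geq2$,
$$\TC_s(Z(\K))\leq\max_{\sigma_1,\ldots,\sigma_s\in\K}\Big\{\sum_{i\in\rho}\TC_s(\R P^{n_i})+\sum_{i\notin\rho}m_in_i\Big\},$$
with equality if $\TC_s(\R P^{n_i})=\zcl_s(\R P^{n_i};\F_2)$ for all $i$.
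\end{example}

\begin{example}\label{hspaces}
Let the $X_i$ be H-spaces with $\cat(\prod_iX_i^{s-1})=(s-1)\sum_i\cat(X_i)$. Then
$$\TC_s(Z(\K))=\max\Big\{\sum_{j=1}^s\sum_{i\in\sigma_j}\cat(X_i)\;\Big|\;\sigma_j\in\K,\ \sigma_1\cap\cdots\cap\sigma_s=\emptyset\Big\}.$$
The right-hand side is $\N^s(\K;c,(s-1)c)$ with $c_i=\cat(X_i)$, so the upper bound follows from Proposition~\ref{upper}. The lower bound follows from Lemma~\ref{lower}, since the product inequality makes $\cat$ additive on every subproduct of $\prod_iX_i^{s-1}$.
\end{example}

\begin{example}
Let $X_i$ be a finite model of the configuration space of $l_i\geq2$ ordered points in $\R^{k_i}$, with $k_i\geq2$. Then $\cat(X_i)=\cupl(X_i;\mathbb{Q})=l_i-1$, and Theorem~\ref{list}(i) applies with $r=k_i-1$. By~\cite{GG}, $\TC_s(X_i)=\zcl_s(X_i;\mathbb{Q})$ equals $s(l_i-1)$ for odd $k_i$ and $s(l_i-1)-1$ for even $k_i$. Hence
$$\TC_s(Z(\K))=\max_{\sigma_1,\ldots,\sigma_s\in\K}\Big\{\sum_{j=1}^s\sum_{i\in\sigma_j}(l_i-1)-\big|\{i\in\rho\mid k_i\text{ is even}\}\big|\Big\}.$$
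Taking every $l_i=2$ gives the formula of~\cite[Theorem~4.1]{GGY}.
\end{example}

\section{The aspherical case}

We now prove Theorem~\ref{aspherical}. Write $\pi_Y$ for the universal covering of $Y$. The point is to show that multiplying by $\pi_Y$, for a closed aspherical manifold $Y$, raises the relevant sectional category by $\dim(Y)$.

\subsection{Desuspension}

Fiberwise suspension is a familiar tool for Ganea-type questions about products with spheres; see~\cite{FV,GV} for its use with sectional category. We need the following version.

\begin{lemma}\label{desuspension}
Let $\Phi\to B$ be a fibration over a finite connected complex. Assume that the fiber is $(k-1)$-connected, with $k\geq1$, and that $\dim(B)\leq2k-1$. Let $Y$ be a closed smooth manifold with universal covering $\pi\colon\R^m\to Y$, where $m\geq1$. Suppose that $B\times Y$ has an open cover $U,V_1,\ldots,V_m$ such that
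\begin{itemize}
\item each projection $V_i\to Y$ lifts to $\R^m$, and
\item the projection $(1\times\pi)^{-1}(U)\to B$ has a lift $\lambda$ to $\Phi$.
\end{itemize}
Then $\Phi\to B$ has a section.
\end{lemma}
\begin{proof}
On $V=\bigcup_iV_i$, the projection to $Y$ lifts to the $m$-fold fiberwise join of $\pi$. The total space of this join is weakly equivalent to the $(m-1)$-dimensional complex $G^{*m}/G$, where $G=\pi_1(Y)$. So there is a homotopy $H_\tau\colon V\to Y$ from the projection to a map into the $(m-1)$-skeleton of a triangulation of $Y$. After an affine change of coordinates, we may assume that the image $\pi(D^m)$ of the closed unit disc misses this skeleton.

Choose $\mu\colon B\times Y\to[0,1]$ with support in $V$ and equal to $1$ outside $U$. Define $\phi_\tau\colon B\times Y\to Y$ to be $H_{\tau\mu(z)}(z)$ at $z\in V$, and the projection elsewhere. Then $\phi_1^{-1}(\pi(D^m))\subseteq U$. Lift this homotopy to $\tilde\phi_\tau\colon B\times\R^m\to\R^m$, starting at the projection. The lift commutes with deck transformations, and $B$ and $Y$ are compact, so it is a proper homotopy. Thus for large $R$ we have $\|\tilde\phi_\tau(b,Rv)\|>1$ for all $\tau$, $b$ and $v\in S^{m-1}$.

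Write points of the join $S^{m-1}*\Phi_b$ as $[v,z]$, with $v\in D^m$ and $z\in\Phi_b$, where $z$ is irrelevant if $\|v\|=1$. Let $\nu\colon\R^m\to D^m$ be the radial retraction. For $v\in D^m$ put
$$\Gamma(b,v)=\big[\nu\tilde\phi_1(b,Rv),\,\lambda(b,Rv)\big]\in S^{m-1}*\Phi_b.$$
This is well defined and continuous, because $\lambda$ is defined on a neighborhood of the set where $\|\tilde\phi_1\|\leq1$. On $B\times S^{m-1}$, the maps $\nu\tilde\phi_\tau(b,Rv)$ deform $\Gamma$ within $S^{m-1}$ to $(b,v)\mapsto v$. Inserting this deformation on a collar, we may assume that $\Gamma(b,v)=v$ for $v\in S^{m-1}$.

Now $\Gamma$ is a section of the fibration $\Psi\to B$ whose fiber $\Psi_b$ consists of the maps $D^m\to S^{m-1}*\Phi_b$ extending the inclusion of $S^{m-1}$. We have $\Psi_b\simeq\Omega^m\Sigma^m\Phi_b$ up to weak equivalence. The fiberwise map $\Phi\to\Psi$, $z\mapsto(v\mapsto[v,z])$, is the suspension map on fibers, so it is $(2k-1)$-connected by Freudenthal's theorem. Since $\dim(B)\leq2k-1$, the section $\Gamma$ lifts to $\Phi$ up to homotopy. Hence $\Phi\to B$ has a section.
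\end{proof}

\begin{corollary}\label{stable}
Let $p$ be a surjective fibration over a finite connected complex $B$, with $\secat(p)\geq t$ and $\dim(B)\leq2t-3$. If $Y$ is a closed aspherical smooth $m$-manifold, then $\secat(p\times\pi_Y)\geq t+m$.
\end{corollary}
\begin{proof}
By the product inequality, it is enough to prove this for $Y\times T^5$ in place of $Y$. The universal cover of $Y\times T^5$ is contractible, simply connected at infinity and of dimension at least $5$, so it is Euclidean space by Stallings' theorem~\cite{St}. We may therefore assume that $Y$ is covered by $\R^m$.

Suppose that $t+m$ open sets with sections of $p\times\pi_Y$ cover $B\times Y$. Let $U$ be the union of the first $t$, and let $V_1,\ldots,V_m$ be the others. The projection $U\to B$ lifts to the $t$-fold fiberwise join $\Phi$ of $p$, whose fiber is $(t-2)$-connected. Lemma~\ref{desuspension}, with $k=t-1$, gives a section of $\Phi$. This contradicts $\secat(p)\geq t$.
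\end{proof}

\subsection{Proof of Theorem~\ref{aspherical}}

Our fibrations can miss the range of Corollary~\ref{stable} by one dimension. The next lemma lets us gain that dimension from~(\ref{additive}).

\begin{lemma}\label{circle}
Let $p$ and $q$ be surjective fibrations over finite complexes $B$ and $B'$, with $\secat(q)=k\geq1$. Then
$$\secat(p\times q)\leq\secat(p\times\pi_{S^1})+k-1.$$
\end{lemma}
\begin{proof}
Write $S^1=\R/\mathbb{Z}$. Let $U_0,\ldots,U_a$ be open sets covering $B\times S^1$, with sections of $p\times\pi_{S^1}$. Let $\theta_j\colon U_j\to\R$ be the second components of these sections. After shrinking the cover, we may assume $|\theta_j|<R$ for some $R$. On the preimage of $U_j$ in $B\times\R$, the function $y-\theta_j(b,y+\mathbb{Z})$ takes integer values. It splits this preimage into open sets $U_j^+$, where it is nonnegative, and $U_j^-$, where it is negative. We have $y>-R$ on $U_j^+$ and $y<R$ on $U_j^-$.

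Let $V_0,\ldots,V_k$ be open sets covering $B'$, with sections of $q$, and choose closed sets $A_l\subseteq V_l$ that still cover. For $1\leq l\leq k$ choose $f_l\colon B'\to[-R,R]$ equal to $R$ on $A_l$ and to $-R$ outside $V_l$. Put $O_l^+=\{f_l>-R\}$ and $O_l^-=\{f_l<R\}$. Then $q$ has a section over every intersection $O_1^\pm\cap\cdots\cap O_k^\pm$. Indeed, the intersection lies in $V_l$ if the $l$-th sign is $+$, and in $V_0$ if all signs are $-$.

Pull back the sets $U_j^+\sqcup U_j^-$ along $1\times f_1$. This gives a cover of $B\times B'$ by $a+1$ open sets on which the projection to $B$ lifts through $p$. Each of them is a disjoint union of an open subset of $B\times O_1^+$ and an open subset of $B\times O_1^-$. Apply Lemma~\ref{covers} to this cover and to the covers $\{B\times O_l^+,B\times O_l^-\}$ for $2\leq l\leq k$. The result is a cover by $a+k$ open sets with sections of $p\times q$.
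\end{proof}

\begin{proof}[Proof of Theorem~\ref{aspherical}]
If $\K$ is the full simplex, then $\N^s(\K)\geq\sum_i\TC_s(X_i)$. So the formula and the product inequality imply~(\ref{additive}).

Conversely, assume~(\ref{additive}). By the product inequality, $\TC_s$ is then additive on every subproduct. Choose $\pi_1$-injective maps $M_i\to X_i$ from closed aspherical smooth $d_i$-manifolds. We have $\cat(X_i)=\cd(X_i)=d_i$, and each $X_i$ is $s$-adapted. By Theorem~\ref{main}(a), it suffices to show that $\TC_s(Z(\K))$ is at least the norm of any given $(\sigma_1,\ldots,\sigma_s)$. Put
$$p=\prod_{i\in\rho}e_s^{X_i},\qquad t=\secat(p),\qquad d=\sum_{i\in\rho}d_i,\qquad Y=\prod_{i\notin\rho}M_i^{m_i},\qquad m=\dim(Y).$$
The norm is $t+m$. A map from an open subset of a CW complex to $Y$ lifts through $\pi_Y$ if it becomes null-homotopic in $\prod_{i\notin\rho}X_i^{m_i}$, by $\pi_1$-injectivity. So Lemma~\ref{lower} gives
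$$\TC_s(Z(\K))\geq\secat(p\times\pi_Y).$$
This settles the case $m=0$. It also settles the case $\rho=\emptyset$, since $\secat(\pi_Y)=\cat(Y)=m$. If $t\leq(s-1)d$, then deleting $\rho$ from $\sigma_1$ does not decrease the norm, and we are back in the case $\rho=\emptyset$.

Suppose then that $m>0$ and $t\geq(s-1)d+1$. The fibration $q=\prod_{i\notin\rho}e_s^{X_i}$ has sectional category $k\geq1$, and $\secat(p\times q)=t+k$ by~(\ref{additive}). Lemma~\ref{circle} gives $\secat(p\times\pi_{S^1})\geq t+1$. The base of $p\times\pi_{S^1}$ has dimension
$$sd+1\leq2(s-1)d+1\leq2(t+1)-3.$$
So Corollary~\ref{stable} gives $\secat(p\times\pi_{S^1}\times\pi_Y)\geq t+1+m$. By the product inequality, $\secat(p\times\pi_Y)\geq t+m$.
\end{proof}

\section{Other factors: the role of the hypotheses}\label{other}

In this section $s=2$. We first show that the field in Theorem~\ref{main}(b) must be the same for all factors, and that Theorem~\ref{aspherical} does not extend to all adapted complexes. The example mixes primes, as in Fox's example of strict inequality for the category of a product~\cite{Fox}.

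\begin{proposition}
There are $2$-adapted, simply connected finite complexes $X$ and $Y$ such that:
\begin{itemize}
\item $X$ satisfies the hypothesis of Theorem~\ref{main}(b) over $\F_5$, and $Y$ satisfies it over $\F_3$;
\item $\cat$ and $\TC_2$ are additive on all products $X^a\times Y^b$;
\item the polyhedral product $Z(\K)=X\times(Y\vee Y)$ has $\TC_2(Z(\K))<\N^2(\K)$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $M=S^3\cup_5e^4$. Then $\cat(M)=\cupl(M;\F_5)=1$ and $\TC_2(M)=\zcl_2(M;\F_5)=2$. Let $P=S^3\cup_3e^4$ and
$$W=(P\vee P\vee S^5)\cup_{[\iota_1,\iota_2]+3\iota}e^6,$$
where $\iota_1,\iota_2$ are the bottom cells and $\iota$ is the inclusion of $S^5$. The reduced homology of $W$ is $3$-torsion. The classes $x_1,x_2\in H^3(W;\F_3)$ dual to $\iota_1,\iota_2$ satisfy $x_1x_2\neq0$, so $\cat(W)=\cupl(W;\F_3)=2$. Write $\bar u=u\otimes1-1\otimes u$. For $0\neq y\in H^4(W;\F_3)$, the product $\bar x_1\bar x_2\bar y$ has the component $\pm x_1x_2\otimes y$ in bidegree $(6,4)$. So $\zcl_2(W;\F_3)\geq3$.

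The fiber of $E_3\to W^2$ is $10$-connected and $\dim(W^2)=12$. So the only obstruction to a section is the primary one. By~\cite[Theorem~1]{Sch}, it is the fourth power of the primary obstruction for $e_2^W$, which is $\pm(\bar x_1\otimes\iota_1+\bar x_2\otimes\iota_2)$. Each component of this power is a product of four classes from $\{\bar x_1,\bar x_2\}$, and it vanishes because $\bar x_i^2=0$. Hence $\TC_2(W)=3$.

Let $A$ and $A'$ be simply connected finite complexes whose reduced homology is $5$-primary and $3$-primary torsion, respectively. Then $A\vee A'\to A\times A'$ is a homotopy equivalence, so $\cat(A\times A')=\max\{\cat(A),\cat(A')\}$. Likewise $(A\times A')^2$ deforms onto $A^2\vee A'^2$. Sections of a fiberwise join over these two wedge summands can be made to agree at the base point. Since $A$ and $A'$ are retracts of $A\times A'$, it follows that
$$\TC_2(A\times A')=\max\{\TC_2(A),\TC_2(A')\}.$$

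Put $X=M^2\times W$ and $Y=M^3\times W^2$. Since $X^a\times Y^b=M^{2a+3b}\times W^{a+2b}$, we get
$$\cat(X^a\times Y^b)=2a+4b,\qquad\TC_2(X^a\times Y^b)=4a+6b.$$
This gives the second assertion. The first follows by using the factor $M^2$ of $X$ and the factor $W^2$ of $Y$. The space $X$ is adapted by Theorem~\ref{list}(iv). The space $Y\simeq M^3\vee W^2$ is adapted by Theorem~\ref{list}(i), with $r=3$ and $\cd(Y)=12$.

The two edges of $\K$ form a pair of norm $\TC_2(X)+2\cat(Y)=12$. On the other hand, $Z(\K)\simeq A\times A'$ with $A=M^2\times(M^3\vee M^3)$ and $A'=W\times(W^2\vee W^2)$. We have $\TC_2(A)\leq2\cat(A)\leq10$ and $\TC_2(A')\leq3+2\cdot4=11$. So $\TC_2(Z(\K))\leq11$.
\end{proof}

We end by showing that, in a metastable range, adaptedness is exactly what the upper bound requires, and that a single wedge tests it.

\begin{proposition}
Let $X$ be a finite, $(r-1)$-connected, noncontractible complex. Put $c=\cat(X)$ and $t=\TC_2(X)$, and assume $\dim(X)\leq2r(c+1)-3$. The following are equivalent:
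\begin{itemize}
\item[(a)] $X$ is $2$-adapted;
\item[(b)] $\TC_2(Z(\K))\leq\N^2(\K)$ whenever each factor is $X$ or a circle;
\item[(c)] $\TC_2(X\vee T^{t-c})\leq t$.
\end{itemize}
\end{proposition}
\begin{proof}
Theorem~\ref{main} shows that (a) implies (b), and (c) is a case of (b). Assume (c), and put $m=t-c$ and $T=T^m=\R^m/\mathbb{Z}^m$. If $m=0$, then Proposition~\ref{obstruction}(B) gives (a). So let $m\geq1$.

Take a motion planner $U_0,\ldots,U_t$ for $X\vee T$ and a subordinate partition of unity $\varphi_0,\ldots,\varphi_t$. Composing the rules with the retraction $X\vee T\to X$ gives a map $S\colon(X\vee T)^2\to E_t$ that covers the retraction onto $X^2$. Its restriction to $X^2$ is a section. Let $\Phi\to X^2$ be the fibration whose fiber over $b$ consists of the paths in $(E_t)_b$ from $S(b)$ to the subspace $(E_c)_b$. This fiber is the homotopy fiber of $(E_c)_b\to(E_t)_b$, so it is $(r(c+1)-2)$-connected.

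Apply Lemma~\ref{desuspension} to $\Phi$ over $X\times\{*\}$, with $Y=T$. In $X\times T$, let $V_i$ be the trace of $U_{c+i}$, and let $U$ be the complement of the supports of $\varphi_{c+1},\ldots,\varphi_t$. Projecting the rule on $V_i$ to $T$ shows that $V_i\to T$ is null-homotopic, so it lifts to $\R^m$. We have $S(U)\subseteq E_c$. So the required lift on the preimage of $U$ in $X\times\R^m$ sends $(x,y)$ to the path $\tau\mapsto S(x,\tau y+\mathbb{Z}^m)$. Thus $\Phi$ has a section over $X\times\{*\}$, and by symmetry one over $\{*\}\times X$.

Let $z_0\in E_0\subseteq E_c$ be the constant multipath at $*$. The fiber of $\Phi$ is path connected, so both sections can be deformed to take the same value at $(*,*)$, namely a path ending at $z_0$. Together they give a vertical homotopy of $S|_{X\vee X}$ into $E_c$ that moves $S(*,*)$ to $z_0$. Extend this homotopy over $X^2$. The final section is a motion planner with height at most $c$ on $X\vee X$. Only its domain $U_0$ contains $(*,*)$, and the rule there gives the constant multipath. So this planner has type $(c,t)$.
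\end{proof}

\end{document}
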